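\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Presentations of finite simple groups]
{Presentations of finite simple groups:\\ a direct approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20D06, 20F05}

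\begin{abstract}
Guralnick, Kantor, Kassabov and Lubotzky proved that a finite simple group of
rank $n$ over $\F_q$, other than a Ree group ${}^2G_2(q)$, can be defined by at
most $80$ relations of total bit-length $O(\log n+\log q)$. We give a short
proof. For $A_n$ and $S_n$ it yields $2$ generators, $7$ relations and
bit-length $O(\log n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{GKKL1}, Guralnick, Kantor, Kassabov and Lubotzky showed that the
number of relations needed to define a finite simple group is bounded, provided
that the Ree groups ${}^2G_2(q)$ are set aside. (Alternating and symmetric
groups were treated independently in \cite{BCLO}.) In \cite{GKKL2} they lowered
the bound to $80$. The purpose of this paper is to give a simpler proof of the
main results of \cite{GKKL2}. The first of these only counts relations.

\begin{maintheorem}\label{A}
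Every finite simple group of Lie type, other than ${}^2G_2(q)$, can be defined
by $2$ generators and at most $80$ relations. For symmetric and alternating
groups, $2$ generators and $7$ relations suffice.
\end{maintheorem}

The second also controls the \emph{bit-length}, which is the size of a
presentation when its exponents are written in binary. Here $A_n$ is regarded
as having rank $n-1$, with $q=1$.

\begin{maintheorem}\label{B}
Every nonabelian finite simple group of rank $n$ over a field of size $q$,
other than ${}^2G_2(q)$, has a presentation of bit-length $O(\log n+\log q)$
with at most $9$ generators and at most $78$ relations.
\end{maintheorem}

Groups of large rank are handled by means of the following result.

\begin{maintheorem}\label{C}
If $n\ge5$, then each of $A_n$ and $S_n$ has a presentation with $2$
generators and at most $7$ relations, which has bit-length $O(\log n)$ and
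contains boundedly many exponents.
\end{maintheorem}

In \cite{GKKL2} the second part of Theorem~\ref{A} has $8$ relations,
Theorem~\ref{B} has $14$ generators, and Theorem~\ref{C} has $3$ generators.
It is left open there whether, for $A_n$ and $S_n$, two generators are
compatible with bit-length $O(\log n)$. The longer journal version \cite{GKKL3}
reduces the number of relations in Theorem~\ref{B} to $49$; we do not recover
that improvement. Errors in its presentations of $A_n$ and $S_n$ were repaired
by Huxford \cite{Hux}.

We keep the overall plan of \cite{GKKL1,GKKL2}, which is to assemble
alternating groups and groups of rank at most $2$ by means of the Curtis--Tits
theorem, but we use no result of those papers. The simplifications occur in
three places.

\head{Symmetric and alternating groups.}
In \cite{GKKL2} two groups of degree $p+2$ are glued together. This requires
effective estimates for primes $p\equiv11\pmod{12}$, and special presentations
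for a list of degrees below $50$. We start from a single copy of $A_{p+2}$ and
let a long cycle carry its relations to all $n$ points. Any prime with
$n/2<p\le n-2$ will do, and one argument covers $A_n$ and $S_n$ for all
$n\ge7$.

\head{Rank 1.}
For $\SU(3,q)$ and $\Sz(q)$, the proof in \cite{GKKL2} relies on
\cite[Section~4]{GKKL1} and on the work of Hulpke and Seress \cite{HS}. We
present the Borel subgroups of both families at once, using one polynomial
identity and no specially chosen field elements. The remaining relations of
$\SU(3,q)$ then follow from an induction in the cyclic group $\Z/(q+1)$.

\head{Rank 2.}
One proposition covers all types. It uses only the general shape of the
commutator relations, never their coefficients. Consequently the unitary groups
need no separate treatment, and we can dispense with Phan's theorem and with
presentations found by computer.

\smallskip
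Ideas taken from earlier work are credited where they are used.

\section{Preliminaries}\label{prelim}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Permutations and matrices act on
the right. The word ``bounded'' and the symbol $O$ refer to absolute constants.

\head{Bit-length.}
As in \cite{GKKL2}, a generator has bit-length $1$, bit-length is subadditive
on products, and raising a word to the power $\pm k$ adds $O(\log k)$. Call a
word \emph{cheap} if its bit-length is $O(\log n+\log q)$, and call a group
element cheap if some cheap word represents it. For $f(x)=\sum_0^k e_ix^i$ put
\begin{equation}\label{Horner}
u^{f(h)}:=u^{e_0}(u^{e_1})^h\cdots(u^{e_k})^{h^k}
=(u^{e_0}h^{-1})(u^{e_1}h^{-1})\cdots(u^{e_k}h^{-1})\,h^{k+1}.
\end{equation}
This is Horner's rule, used as in \cite{GKKL1}. If $0\le e_i<p$, the right side
has bit-length $O((k+1)\log p)$ in $u$ and $h$. If all $e_i=1$, it is
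$(uh^{-1})^{k+1}h^{k+1}$.

\head{Subgroups.}
In each proof the generators of a presented group $J$ are named after
generators of the target group $G$, and the relations hold in $G$. Thus there
is a surjection $\pi\colon J\to G$. Call a subgroup of $J$ \emph{faithful} if
$\pi$ is injective on it. We identify such a subgroup with its image. Equations
inside it can be checked in $G$, and an element normalizing it acts on it as in
$G$. If the relations include a presentation of a subgroup of $G$, then the
corresponding subgroup of $J$ is faithful. The \emph{relation} $w\in K$ means
$w=w'$, where $w'$ is a cheap word for the appropriate element of $K$.

\begin{lemma}\label{Tietze}
If $G=\gen{X\mid R}$ and $D$ generates $G$, then $G$ has a presentation on $D$
with $|R|+|D|$ relations.
\end{lemma}

\begin{proof}
Adjoin $D$, with $|D|$ relations expressing its members as words in $X$. In
this group each member of $X$ equals a word in $D$, so it can be eliminated.
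\end{proof}

\head{Groups of Lie type.}
Let $G$ be the universal (simply connected) version of a finite group of Lie
type over $\F_q$, other than ${}^2G_2(q)$, ${}^2B_2(2)$ or ${}^2F_4(2)$. Let
$U$, $H$, $N$ and $W=N/H$ have their usual meanings. The root groups $X_\alpha$
are indexed by the roots of the reflection group $W$. Let
$\alpha_1,\dots,\alpha_n$ be the simple roots, and put $X_i=X_{\alpha_i}$,
$L_i=\gen{X_{\alpha_i},X_{-\alpha_i}}$ and $G_I=\gen{L_i\mid i\in I}$. Facts
(L1) and (L2) below are standard \cite[Chapter~2]{GLS}.

\begin{itemize}
\item[(L1)] Each $L_i$ is $\SL(2,q^e)$ with $e\le3$, $\SU(3,q)$ or $\Sz(q)$.
The group $H$ is the direct product of the cyclic groups
$H\cap L_i=\gen{h_i}$. If $I$ is connected in the Coxeter diagram then $G_I$
is universal, while nonadjacent $L_i$ and $L_j$ generate their direct product.
The center of $G$ lies in $H$. It is cyclic except in type $D_n$, where two
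generators suffice.
\item[(L2)] The group $N$ permutes the root groups as $W$ permutes the roots,
and $U\cap N=1$. If $n=2$ and $\beta_0,\dots,\beta_k$ are consecutive roots in
an open half-plane, then $X_{\beta_0}\cdots X_{\beta_k}$ is a group of order
$\prod|X_{\beta_i}|$, and for $k\ge1$ we have
$[X_{\beta_0},X_{\beta_k}]\le X_{\beta_1}\cdots X_{\beta_{k-1}}$.
\item[(L3)] If $G/Z(G)$ is simple, then it is generated by two elements
\cite{St1}, and hence so is $G$. By inspection, so are $\SL(2,2)$, $\SL(2,3)$
and $\SU(3,2)$.
\end{itemize}

\head{The Curtis--Tits theorem}
(\cite{Cu}, \cite[Theorem~13.32]{Ti}, \cite[Theorem~2.9.3]{GLS}).
\emph{Let $n\ge3$, and let $\pi\colon J\to G$ be a homomorphism. Suppose that
$J$ is generated by subgroups $\tilde L_1,\dots,\tilde L_n$ such that
$\pi(\tilde L_i)=L_i$ and every $\gen{\tilde L_i,\tilde L_j}$ is faithful. Then
$\pi$ is an isomorphism.}

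\section{Symmetric and alternating groups}\label{alt}

Carmichael's presentation \cite[p.~169]{Car} is
\begin{equation}\label{Carmichael}
A_{m+2}=\gen{x_1,\dots,x_m\mid x_i^3=(x_ix_j)^2=1\ \text{ for } i\ne j},
\end{equation}
where $x_i=(i,m+1,m+2)$. Relations (1)--(5) below are taken from \cite{GKKL2},
where \eqref{Carmichael} is combined with Neumann's presentation of $\AGL(1,p)$
\cite{Neu}. We also borrow two devices from \cite{GKKL2}: merging commuting
generators of coprime orders, and making a conjugacy relation force the order
of an element. The way the long cycle is closed up is modeled on the classical
$2$-generator presentations in \cite[Sections~6.2 and~6.3]{CM}.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $G=A_n$ or $S_n$. For $n\le6$ the classical presentations just mentioned
have at most $7$ relations, so let $n\ge7$. By Bertrand's Postulate there is a
prime $p$ with $n/2<p\le n-2$; note that $p\ge5$. Identify $\{1,\dots,p\}$ with
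$\F_p$. Choose $0<r,s<p$ such that $r$ is a primitive root and
$s(r-1)\equiv-1\pmod p$, and let $\mu$ be the $(p-1)$-cycle $i\mapsto ri$ of
$\F_p$. Choose
\[
(f,l,\varepsilon)=(3,\,p+2,\,1)\quad\text{or}\quad(4,\,p+1,\,-1)
\]
so that $k:=n-l+1$ is odd if $G=A_n$ and even if $G=S_n$. Put $m=n-f+1$ and
\begin{gather*}
a=(1,\dots,p),\qquad b=\mu\cdot(p+1,p+2),\qquad z=(p,p+1,p+2),\\
d=(l,\dots,n),\qquad a'=(f,\dots,l),\qquad c=da'=(f,\dots,n),\qquad y=(1,2,f).
\end{gather*}
The disjoint cycles $a$ and $d$ have lengths $p$ and $k<p$. Hence $a=g^k$ and
$d=g^p$ for some $g\in G$. Since $z^{a^i}=(i,p+1,p+2)$, an even permutation of
$\{1,\dots,p+2\}$ with bounded support is a product of boundedly many
$z^{a^i}$. Fix such words for $y$ and $a'a^{-1}$. Now $a,d,a',c$ and $y$ are
words in $g$ and $z$. Let $J$ be defined as follows.

\head{Generators:} $g,b,z$.

\head{Relations:}
\begin{enumerate}
\item $a^p=b^{p-1}$.
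\item $(a^s)^b=a^{s-1}$.
\item $z^3=1$.
\item $z^b=z^{-1}$.
\item $(zz^a)^2=1$.
\item $e^d=\tilde e^{\,1-p}$, where $e:=bz^a$ and
$\tilde e:=b(z^a)^\varepsilon$.
\item $c^m=(yc)^{m+2}$.
\end{enumerate}
These hold in $G$. For the last two, note that $e=\mu\cdot(1,p+1)$ and
$\tilde e=\mu\cdot(1,(p+1)^d)$ are $p$-cycles, while $yc$ is an $(m+2)$-cycle.
We now work in $J$.

\smallskip
\emph{Step 1: a copy of $A_{p+2}$.}
By (1), $b$ commutes with $a^p$. Raising (2) to the power $p$ therefore gives
$a^p=1$. Hence $b^{p-1}=1$ and $a^b=a^r$. Put $x_i=z^{a^i}$ for $i\in\F_p$, so
that $x_i^a=x_{i+1}$ and $x_i^b=x_{ri}^{-1}$. The relation $(x_ix_j)^2=1$ is
equivalent to $(x_i^{-1}x_j^{-1})^2=1$, so by (5) and the $2$-transitivity of
$\AGL(1,p)$ it holds for all $i\ne j$. By \eqref{Carmichael},
$M:=\gen{x_i\mid i\in\F_p}$ is a faithful copy of $\Alt\{1,\dots,p+2\}$. It is
normalized by $a$ and $b$.

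\smallskip
\emph{Step 2: $a,b\in M$.}
Modulo $M$, both $e$ and $\tilde e$ equal $b$. Thus $\tilde e^{\,1-p}$ lies in
$M$, and so has order $p$, as it does in $G$. By (6), $e^p=1$. Hence
$b=b^p\in M$, and then $a\in M$ by (2).

\smallskip
\emph{Step 3: if $M_0:=\Alt\{1,\dots,p+1\}<M$, then $M_0^c\le M$.}
The subgroup $\gen{a,e}$ of $M_0$ is $2$-transitive and contains the $3$-cycle
$a^{-r}a^e=(1+r,p+1)(1,p+1)$, so it equals $M_0$. Now $a^d=a$, and $e^d\in M$
by (6). The claim follows since $c=da'$ with $a'\in M$.

\smallskip
\emph{Step 4: going around the cycle.}
For $3\le i\le p+2$ let $y_i$ be the element $(1,2,i)$ of $M$; thus $y=y_f$.
Since $M$ is faithful, Step~3 shows that $y_i^c=y_{i+1}$ for $f\le i\le p+1$,
and that $y_3^c=y_3$ if $f=4$. Define $y_{i+1}=y_i^c$ for $p+2\le i<n$. By (7),
$c^m$ commutes with $yc$, and hence with $y$. Therefore $c$ permutes
$y_f,\dots,y_n$ cyclically.

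Two members of this cycle are at distance at most
$m/2\le p-f/2\le p+2-f$. Hence any two of $y_3,\dots,y_n$ can be conjugated, by
one power of $c$, to two of $y_3,\dots,y_{p+2}$. It follows that
$y_3,\dots,y_n$ satisfy Carmichael's relations, and generate a faithful copy
$K$ of $A_n$. This subgroup contains $M$ and is normalized by $c$. Since
$g\in\gen{a,d}$, we have $J=\gen{K,c}$. In $J/K$ we have $c^2=1$ by (7), and
$c^k=d^k=a^p=1$. Thus $|J/K|\le\gcd(2,k)=|G:A_n|$, and $J\cong G$.

\smallskip
\emph{Step 5: two generators.}
Choose $j\in\{1,2\}$ with $3\nmid p-1-j$, and let $\tau=(1,r^j)$. Then
$\mu\tau$ has cycles of lengths $j$ and $p-1-j$ on $\F_p^*$, and its support is
disjoint from that of $z$. Hence $w:=z\mu\tau$ satisfies
$z=(w^j)^{\pm(p-1-j)}$. The even permutation $w^{-1}b$ has bounded support, so
it is a product $v$ of boundedly many $z^{a^i}$. Replace the generator $b$ by
$w=bv^{-1}$, and then eliminate $z$. This leaves the generators $g,w$ and seven
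relations. They involve boundedly many symbols and exponents, and each exponent
has absolute value at most $n$.
\end{proof}

\begin{remark}\label{cheap permutations}
The elements $c$ and $y_i$ are cheap. Hence \emph{an even permutation is cheap
if it agrees with the identity, or with $(1,2,\dots,n)$, at all but boundedly
many points.} (For $n\le6$ this is trivial.)
\end{remark}

\section{Rank 1 groups}\label{rank1}

\begin{theorem}\label{rank 1}
The groups $\SL(2,q)$, $\SU(3,q)$ and $\Sz(q)$ $($the last with $q>2)$ have
presentations of bit-length $O(\log q)$ in which every element is cheap. There
are $3$ generators, or $4$ for $\SU(3,2)$, and at most the following numbers of
relations:
\[
\SL(2,q)\colon 10\ \ (8\text{ if $q$ is even}),\qquad
\SU(3,q)\colon 26\ \ (14\text{ if }q=2),\qquad \Sz(q)\colon 20.
\]
\end{theorem}

From now on $p$ is the characteristic. The multiplicative group of a proper
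subfield of a finite field $F$ has index at least $\sqrt{|F|}+1$ in $F^*$.
Hence
\begin{equation}\label{span}
\text{a subgroup of index $d\le3$ in $F^*$ spans $F$ over $\F_p$, unless
$(|F|,d)=(4,3)$.}
\end{equation}

\subsection{Two commutation lemmas}
The first lemma is a form of Baumslag's trick \cite{Bau}; compare
\cite{CRW} and \cite[Lemma~4.1]{GKKL1}.

\begin{lemma}\label{field}
Let $F=\F_p[\mu]$ be a finite field, where $\gen\mu$ has index $d$ in $F^*$.
Let $f$ be the minimal polynomial of $\mu$, and let $\mu^k=(1+\mu)^d$ with
$0\le k<|F|$. If elements $u,h$ of a group satisfy the $d+3$ relations
\[
u^p=1,\qquad u^{f(h)}=1,\qquad u^{h^k}=u^{(1+h)^d},\qquad
[u,u^{h^i}]=1\quad(1\le i\le d),
\]
then $\gen{u^{\gen h}}$ is abelian of order at most $|F|$. $($If $\mu=-1$, the
third relation is omitted.$)$
\end{lemma}

\begin{proof}
If $\mu=-1$ then $u^h=u^{-1}$, so assume that $\mu\ne-1$. Put $u_i=u^{h^i}$.
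Let $m>d$, and suppose that $[u_i,u_j]=1$ whenever $|i-j|<m$. Then
$A=\gen{u_1,\dots,u_{m-1}}$ is abelian and commutes with $u_0$ and $u_m$.
Conjugating $[u_0,u_{m-d}]=1$ by $h^k$ shows that an element of $u_0A$ commutes
with an element of $Au_m$. Hence $[u_0,u_m]=1$. By induction all $u_i$ commute,
so they generate a cyclic module over $\F_p[x]/(f)=F$.
\end{proof}

\begin{lemma}\label{central}
Let $a,b,c$ be commuting elements of a group that normalize an abelian subgroup
$Z$. Let $z\in Z$ satisfy $z^c=z\,z^{-a}z^{-b}z^{a^2}z^{-ab}z^{b^2}$. If
\begin{equation}\label{eight}
u^b\in uu^aZ,\qquad u^c\in uu^{ab}Z,\qquad [z,u^{a^i}]=1\quad(0\le i\le5),
\end{equation}
then $[z,u^{a^i}]=1$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Let $C\ge Z$ be the centralizer of $z$, and put $u_{i,j}=u^{a^ib^j}$ for
$i,j\ge0$. By the first relation, if two of $u_{i,j}$, $u_{i+1,j}$, $u_{i,j+1}$
lie in $C$ then so does the third. Hence $u_{i,j}\in C$ for $i+j\le5$.

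Suppose that $u_{i,j}\in C$ for $i+j\le k$, where $k\ge5$. The element $z^c$
commutes with $u_{2,k-3}$, since each of its six factors does. It also commutes
with $u_{2,k-3}^c\in u_{2,k-3}\,u_{3,k-2}Z$, and hence with $u_{3,k-2}$. But
its last five factors commute with $u_{3,k-2}$ by the inductive hypothesis.
Thus $u_{3,k-2}\in C$. The rule in the preceding paragraph now gives
$u_{i,j}\in C$ along the whole line $i+j=k+1$.
\end{proof}

\subsection{Borel subgroups}
Let $G$ be one of the groups in Theorem~\ref{rank 1}, with Borel subgroup
$B=X\rtimes H$, where $H=\gen h$.

If $G=\SL(2,q)$ then $X\cong\F_q$, and $h$ acts as multiplication by the square
$\mu$ of a primitive element. By \eqref{span}, Lemma~\ref{field} applies with
$d=\gcd(2,q-1)$. Together with $h^{q-1}=1$, it presents $B$ using $d+4$
relations. If $G=\SU(3,2)$ then $B=Q_8\times\Z/3$ has a presentation with $3$
generators and $6$ relations.

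The unitary and Suzuki groups have a common description (for the latter see
\cite{Suz}):
\[
\begin{array}{lllll}
\SU(3,q)\colon&F=\F_{q^2},&x^\theta=\bar x=x^q,&
X=\{(x,y)\in F^2\mid y+\bar y=x\bar x\},&d=\gcd(3,q+1);\\[2pt]
\Sz(q)\colon&F=\F_q,&x^{\theta^2}=x^2,&X=F^2,&d=1.
\end{array}
\]
In both cases $\theta$ is an automorphism of $F$, the product in $X$ is
\[
(x,y)(x',y')=(x+x',\,y+y'+xx'^{\,\theta}),
\]
and each $\lambda\in F^*$ gives an automorphism
$\delta_\lambda\colon(x,y)\mapsto(\lambda x,\lambda^{1+\theta}y)$. The element
$h$ induces $\delta_\mu$, where $\gen\mu$ has index $d$ in $F^*$ and contains
$\F_q^*$, and $\mu^{1+\theta}$ generates $\F_q^*$. The elements $(0,y)$ form a
central subgroup $Z\cong\F_q$ of $X$, and $X/Z\cong F$.

Let $q>2$, and let $u$ be an element $(1,y)$ of $X$. By \eqref{span},
$F=\F_p[\mu]$. Hence $\mu^\theta\ne\mu$, so that $z:=[u,u^h]$ is a nontrivial
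element of $Z$. Let $\lambda$ generate $\F_q^*$, and let $a,b,c$ be powers of
$h$ inducing $\delta_\lambda$, $\delta_{1+\lambda}$,
$\delta_{1+\lambda+\lambda^2}$. These subscripts are nonzero if $q>4$. If
$q\le4$ we use only $a$, and omit the first two relations in \eqref{eight}.

\head{Generators:} $u,h$.

\head{Relations:}
\begin{enumerate}
\item $h^{|H|}=1$.
\item The four relations of Lemma~\ref{field} for $z$, $h$ and
$\F_q=\F_p[\mu^{1+\theta}]$.
\item The eight relations \eqref{eight}, where $Z=\gen{z^{\gen h}}$.
\item The relations of Lemma~\ref{field} for $u$, $h$ and $F=\F_p[\mu]$, each
taken modulo $Z$. We omit $[u,u^h]\in Z$, which holds by the definition of $z$.
\end{enumerate}

By (2), $Z$ is faithful. If $\alpha=\lambda^{1+\theta}$ and
$\beta=(1+\lambda)^{1+\theta}$, then
\[
(1+\lambda+\lambda^2)^{1+\theta}=1-\alpha-\beta+\alpha^2-\alpha\beta+\beta^2,
\]
as one sees by expanding both sides in $\lambda$ and $\lambda^\theta$. This is
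the hypothesis on $z^c$ in Lemma~\ref{central}. Hence $u$ commutes with every
$z^{a^{-i}}$; for $q\le4$ this is already contained in (3). These elements
generate $Z$, because $\lambda^{1+\theta}$ is $\lambda^2$ in the unitary case
and is primitive in the Suzuki case. Thus $Z$ is normal in the presented group.
By (4) and (1) the quotient has order at most $|F||H|$. We have therefore
presented $B$, using $d+15$ relations.

Each element of $X$ has the form $u^{f_1(h)}z^{f_2(h)}$ (or $u^{f_1(h)}$ for
$\SL(2,q)$), with $f_i\in\F_p[x]$ of degree less than $2\log_pq$. By
\eqref{Horner}, all elements of $B$ and all of the above relations are cheap.

\subsection{Steinberg's relations}
Let $N=\gen{h,t}$. To the presentation of $B$ we add the generator $t$ and the
two relations $t^2\in H$ and $h^t\in H$. Every element of $G=B\cup BtB$ is
cheap. From now on $u$ and $v$ denote arbitrary nontrivial elements of $X$. In
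$G$ there is a unique expression
\begin{equation}\label{Bruhat}
u^t=u'\,t_u\,u''\qquad\text{with }u',u''\in X,\ t_u\in Ht.
\end{equation}
The group $J$ will be obtained by imposing a few of these relations. Call $u$
\emph{good} if \eqref{Bruhat} holds in $J$ or, equivalently, if $u^t\in BtB$ in
$J$. It suffices to show that every $u$ is good \cite[Section~4]{St3}. Indeed,
$B\cup BtB$ is then closed under multiplication, so it equals $J$; hence
$\ker\pi$ lies in the faithful subgroup $B$.

Inverses and $H$-conjugates of good elements are good. Moreover,
\begin{equation}\label{rule}
\text{if $u$, $v$ and $uv$ are good, then so is $w:=u''v'$.}
\end{equation}
For $(uv)^t=u't_u\,w\,t_vv''$ lies in $BtB$, which forces $w\ne1$ and
$w^t\in BtB$.

\head{Case $\SL(2,q)$.}
Impose \eqref{Bruhat} for one element from each of the $d$ orbits of $H$ on
$X\setminus\{1\}$. The total is $2d+6$ relations.

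\head{Case $\Sz(q)$.}
We follow an argument of Suzuki \cite{Suz}. Choose the involution $t$, which
inverts $H$, so that $\gen{(1,0),t}=\Sz(2)$ is a Frobenius group of order $20$.
Let $s=(0,1)=(1,0)^2$. The group $\gen{(1,0)}$ is transitive on the four
involutions of $\Sz(2)$ other than $s$, so $s^t=\rho^{-1}t\rho$ for some
$\rho\in\gen{(1,0)}$. Since $st$ has order $5$ we have $\rho\ne1,s$. Hence
$\{\rho,\rho^{-1}\}=\{(1,0),(1,1)\}$. Impose \eqref{Bruhat} for $s$ and $\rho$.

The $H$-orbits on $X\setminus\{1\}$ are $Z\setminus\{1\}$ and the $q$ sets on
which $y/x^{1+\theta}$ is constant. The first orbit is good, as are those with
values $0$ and $1$. Let $h_1\in H$ induce $\delta_\lambda$, where
$\lambda\ne0,1$. By \eqref{rule} with $u=s^{h_1^{-1}}$ and $v=s$, the element
\[
\rho^{h_1}\rho^{-1}=
\begin{cases}
(1+\lambda,\ 1+\lambda)&\text{if }\rho=(1,0),\\
(1+\lambda,\ \lambda(1+\lambda)^\theta)&\text{if }\rho=(1,1)
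\end{cases}
\]
is good. Its value is $(1+\lambda)^{-\theta}$ or $\lambda/(1+\lambda)$,
respectively, and each of these runs through $F\setminus\{0,1\}$. So all
elements are good. The total is $16+2+2$ relations.

\head{Case $\SU(3,q)$.}
Hulpke and Seress \cite{HS} first showed that boundedly many of the relations
\eqref{Bruhat} suffice. We use a finite analogue of Cartan's angular invariant
from complex hyperbolic geometry. Take
\[
(x,y)=\begin{pmatrix}1&x&y\\0&1&\bar x\\0&0&1\end{pmatrix},\qquad
t=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},
\]
and write $y(u)\ne0$ for the second coordinate of $u$. Multiplication by $X$ on
either side preserves the lower left entry of a matrix. Hence that entry of
$t_u$ is $y(u)$, and in \eqref{rule} we have $y(uv)=y(u)y(w)y(v)$.

Fix $\iota\in F^*$ with $\bar\iota=-\iota$, and identify $F^*/\F_q^*$ with
$\Z/(q+1)$. Define the \emph{class} of $u$ to be
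$\kappa(u)=\iota\,y(u)\F_q^*$. Since $\iota^2\in\F_q$ and
$y(u^{-1})=\overline{y(u)}$,
\begin{equation}\label{cocycle}
\kappa(u^{-1})=-\kappa(u),\qquad \kappa(w)=\kappa(uv)-\kappa(u)-\kappa(v).
\end{equation}
Class $0$ is $Z\setminus\{1\}$. Class $i\ne0$ consists of the elements
$(x,\omega_ix\bar x)$ with $x\ne0$, where the $\omega_i$ are distinct,
$\omega_i+\bar\omega_i=1$ and $\bar\omega_i=\omega_{-i}$. Thus each class is a
single orbit of $\{\delta_\lambda\mid\lambda\in F^*\}$, and is a union of at
most $d$ orbits of $H$.

Impose the $2d\le6$ relations that make classes $1$ and $2$ good. Then $J$ is
the amalgam $B*_HN$ modulo the relations \eqref{Bruhat} for all $u$ in these
two classes. Conjugation by $\diag(\lambda^{-1},1,\bar\lambda)$ preserves $B$,
$H$ and $N$, and induces $\delta_\lambda$ on $X$. It therefore permutes those
relations and induces an automorphism of $J$. Hence a class is good as soon as
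one of its elements is.

We claim that \emph{if $i,j,k$ are good nonzero classes with $k\ne i$, $k\ne j$
and $i+j\ne0$, then $i+j-k$ is good.} Consider
\[
Q(x,x')=\omega_i\,x\bar x+\omega_j\,x'\bar x'+x\bar x'
-\omega_k\,(x+x')(\bar x+\bar x').
\]
Since $Q+\bar Q=0$, the function $\iota Q$ is a quadratic form in four
variables over $\F_q$. Hence it has a nontrivial zero $(x,x')$. None of $x$,
$x'$, $x+x'$ is $0$, because
\[
Q(1,0)=\omega_i-\omega_k,\qquad Q(0,1)=\omega_j-\omega_k,\qquad
Q(1,-1)=\omega_i-\omega_{-j}
\]
are nonzero. Thus $u=(x,\omega_ix\bar x)$, $v=(x',\omega_jx'\bar x')$ and $uv$
have classes $i$, $j$ and $k$. The claim follows from \eqref{rule} and
\eqref{cocycle}.

Taking $(j,k)=(2,1)$ and $i=2,\dots,q-2$ in turn shows that classes
$1,\dots,q-1$ are good. Class $q=-1$ is good by inversion, and
$(i,j,k)=(1,1,2)$ gives class $0$. The total is at most $18+2+6$ relations, or
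$6+2+6$ if $q=2$. This proves Theorem~\ref{rank 1}.\qed

\section{Rank 2 groups}\label{rank2}

Let $G$ be as in Section~\ref{prelim}, of rank $2$. Then $W$ is dihedral of
order $2m$, with $m=3$, $4$, $6$ or $8$. The group $H$ is irreducible on each
$V_\alpha:=X_\alpha/[X_\alpha,X_\alpha]$. This follows from
Section~\ref{rank1}, except for the root groups $Q_8$ of $\SU(5,2)$, where the
diagonal matrices are transitive on the three nonzero elements of $V_\alpha$.
Hence $X_\alpha=\gen{u_\alpha^H}$ for some $u_\alpha$.

As in \cite{BGKLP,KL,GKKL1}, the torus is used to obtain many commutator
relations from a few. In the following table, $\rho$ is the number of
$W$-orbits of unordered pairs of roots $\alpha$ and $\beta\ne\pm\alpha$. (Pairs
at an angle of $k\cdot180^\circ/m$ form one orbit if $m-k$ is odd, and two
otherwise.)
\[
\begin{array}{c|cccc}
m&3&4&6&8\\ \hline
\rho&3&4&7&10\\
e&1\ (2\text{ if }q=4)&2&6&1\\
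7+e\rho&10\ (13\text{ if }q=4)&15&49&17
\end{array}
\]

\begin{lemma}\label{orbits}
If $\beta\ne\pm\alpha$, then $X_\beta$ is generated by at most $e$ orbits of
$C_H(X_\alpha)$.
\end{lemma}

\begin{proof}
It suffices to generate $V_\beta$. By coprime action,
$C_H(X_\alpha)=C_H(V_\alpha)$.

Let $m\ne8$. We use the split part of $H$, taking as roots the indivisible
relative roots \cite[Section~21]{Bo}. Each $V_\gamma$ is an $\F_q$-space of
dimension at most $1$, $2$ or $3$ according as $m=3$, $4$ or $6$. For
$\lambda\in\F_q^*$, the coroot element $\beta^\vee(\lambda)\in H$ acts on
$V_\gamma$ as the scalar $\lambda^{\gen{\gamma,\beta^\vee}}$. Take
$\beta^\vee(\lambda)$ if $\alpha\perp\beta$, and
$\beta^\vee(\lambda)^2\alpha^\vee(\lambda)^{-\gen{\alpha,\beta^\vee}}$
otherwise. This element centralizes $V_\alpha$ and acts on $V_\beta$ as
$\lambda^k$, where $k=2$ or
$k=4-\gen{\alpha,\beta^\vee}\gen{\beta,\alpha^\vee}$. Thus $1\le k\le3$, and
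$k\le2$ if $m=4$. By \eqref{span}, $\dim V_\beta$ orbits suffice, unless $k=3$
and $q=4$, when twice as many do.

Let $m=8$, so that $G={}^2F_4(q)$. The abelian group $H$ has odd order
$(q-1)^2$ and is transitive on the $q-1$ nonzero elements of each $V_\gamma$.
Hence $K_\gamma:=C_H(X_\gamma)$ has order $q-1$. The central involution $w_0$
of $W$ inverts $H$, so $K_\gamma=K_{-\gamma}$; therefore the reflection in
$\gamma$ centralizes $K_\gamma$. Any two distinct reflections generate a group
containing $w_0$. Thus $K_\alpha\cap K_\beta=1$ and $H=K_\alpha K_\beta$, so
that $u_\beta^H$ is a single $K_\alpha$-orbit.
\end{proof}

Let $t_i\in L_i\cap N$ represent the $i$th simple reflection. Put
$w_1=t_2t_1t_2\cdots$ and $w_2=t_1t_2t_1\cdots$, each with $m-1$ factors. Then
$w_i$ sends $\alpha_i$ to a simple root $\alpha_{i'}$, and it represents the
only nontrivial element of $W$ that does so.

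\begin{proposition}\label{edge}
Let $\pi\colon J\to G$ be a homomorphism, where $J$ is generated by faithful
copies of $L_1$ and $L_2$. Suppose that the following relations hold in $J$,
where $H=\gen{h_1,h_2}$.
\begin{itemize}
\item[\rm(R1)] $x^{h_j}\in L_i$, for $\{i,j\}=\{1,2\}$ and $x$ in a generating
pair of $L_i$.
\item[\rm(R2)] $(t_1t_2)^m\in H$, and $u_{\alpha_i}^{w_i}\in X_{i'}$ for
$i=1,2$.
\item[\rm(R3)] $[u_\alpha,v]\in\prod X_\gamma$, the product being over the
roots strictly between $\alpha$ and $\beta$. Here $\{\alpha,\beta\}$ runs
through representatives of the $\rho$ orbits of pairs, and $v$ through
representatives of the orbits in Lemma~{\rm\ref{orbits}}.
\end{itemize}
Then $\pi$ is an isomorphism.
\end{proposition}

In (R3), elements of root groups are written as conjugates of elements of
$X_1\cup X_2$ by words of length at most $m$ in $t_1,t_2$. Thus there are at
most $7+e\rho$ relations, and \emph{each is a product of boundedly many
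elements of $L_1\cup L_2$.}

\begin{proof}
By (R1), $H$ normalizes each $L_i$, and so acts on it as in $G$. Hence $H$ is
abelian, and is faithful by (L1). Also $[h_j,t_i]$ lies in $L_i$, and therefore
in $\gen{h_i}$. Thus $H$ is normal in $N:=\gen{H,t_1,t_2}$. By (R2),
$|N/H|\le2m$, so that $N$ is faithful; and $X_i^{w_i}=X_{i'}$, since
$X_i=\gen{u_{\alpha_i}^H}$. It follows that for $w\in N$ the subgroup $X_i^w$
depends only on the root $\alpha_i^w$. This defines faithful root groups in
$J$, permuted by $N$ as in $G$.

Next we show, by induction on $k<m$, that $X_{\beta_0}\cdots X_{\beta_k}$ is a
faithful subgroup for any consecutive roots $\beta_0,\dots,\beta_k$. Let
$k\ge1$. After conjugating by $N$, and reversing the order if necessary, we may
assume that $(\beta_0,\beta_k)$ is a pair $(\alpha,\beta)$ in (R3). Put
$M=X_{\beta_1}\cdots X_{\beta_{k-1}}$. By induction $X_\alpha M$ and $MX_\beta$
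are faithful subgroups, so $M$ is normal in both by (L2). Modulo $M$, the
element $u_\alpha$ commutes with the elements $v$ in (R3). Conjugating by
$C_H(X_\alpha)$, and then by $H$, shows that $[X_\alpha,X_\beta]\le M$. Hence
$X_\alpha MX_\beta$ is a subgroup, and it is faithful by the order formula in
(L2).

In particular, the product $U$ of the positive root groups is a faithful
subgroup. Moreover $U=U_iX_i$, where the product $U_i$ of the other positive
root groups is normalized by $t_i$. We finish with the usual Bruhat argument
\cite{St2}. Let $w\in N$. If $\alpha_i^w$ is positive, then
$t_iX_iw\subseteq t_iwU$. Otherwise $w=t_iw'$ with $\alpha_i^{w'}$ positive,
and
\[
t_iX_iw\subseteq L_iw'\subseteq X_iNX_iw'\subseteq UNU.
\]
Hence $UNU$ is stable under left multiplication by $t_1$ and $t_2$, as well as
by $U$ and $H$. Thus $J=UNU$. Since $U$ and $N$ are faithful and their images
intersect trivially, $\ker\pi=1$.
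\end{proof}

By Theorem~\ref{rank 1} and the table, $G$ has a presentation of bit-length
$O(\log q)$ with at most $7$ generators, and with at most $33$, $51$, $69$ or
$45$ relations according as $m=3$, $4$, $6$ or $8$.

\section{$\SL(n,q)$}\label{linear}

As in \cite[Section~6]{GKKL2}, an alternating group moves one subgroup
$\SL(2,q)$ to all of the required positions.

\begin{theorem}\label{SLn}
For $n\ge3$, the group $\SL(n,q)$ has a presentation of bit-length
$O(\log n+\log q)$ with at most $5$ generators and $32$ relations $(33$ if
$q=4)$. For $n=3$, there are $4$ generators and at most $20$ relations.
\end{theorem}

\begin{proof}
Let $A=A_n$ consist of permutation matrices, and let $L=\SL(2,q)=\gen{x,y}$ act
on the first two coordinates. Put $\sigma=(1,2,3)$. In the notation of
Section~\ref{rank2} for $\SL(3,q)$, take $L_1=L$, $L_2=L^\sigma$,
$h_2=h_1^\sigma$ and $t_2=t_1^\sigma$.

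\head{Generators:} those of $L$ in Theorem~\ref{rank 1} and those of $A$ in
Section~\ref{alt}. If $n=3$, use $A=\gen{\sigma\mid\sigma^3=1}$.

\head{Relations:}
\begin{enumerate}
\item Those of $L$ and $A$.
\item $\sigma\in t_2t_1\gen{h_1}\gen{h_2}$, together with (R1) and (R3).
\item If $n\ge4$: $x^s,y^s\in L$ for $s=(1,2)(3,4)$ and
$s=(1,2)^{n-1}(3,\dots,n)$.
\item If $n\ge4$: $[x,x^\tau]=[x,y^\tau]=[y,y^\tau]=1$, where
$\tau=(1,3)(2,4)$.
\end{enumerate}
These are cheap by Remark~\ref{cheap permutations}. There are at most
$17+8+4+3$ of them, or $15+11+4+3$ if $q=4$. For $n=3$ there are at most
$11+8$, or $9+11$ if $q=4$.

As in the proof of Proposition~\ref{edge}, (R1) implies that
$H=\gen{h_1,h_2}$ normalizes $X_1$ and $X_2$, and is normalized by $t_1$ and
$t_2$. By (2), $w_1\in\sigma H$ and $w_2\in\sigma^{-1}H$. Since $\sigma^3=1$
and $X_1^\sigma=X_2$, the relations (R2) hold as well. Thus
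$S:=\gen{L,L^\sigma}$ is faithful, and it contains $\sigma$. This settles the
case $n=3$.

Let $n\ge4$. The two permutations in (3) generate the stabilizer of $\{1,2\}$
in $A$. Hence, for $g\in A$, the group $L^g$ depends only on
$\{i,j\}=\{1,2\}^g$; call it $L_{ij}$. Conjugating (4) by the involution $\tau$
gives $[x^\tau,y]=1$, so that $[L_{12},L_{34}]=1$. Now $A$ is transitive on the
unordered pairs of $2$-sets that meet in one point, and on those that are
disjoint. Hence any two of the groups $L_{i,i+1}$ generate a faithful subgroup.
By the Curtis--Tits theorem, so do all of them together. The resulting subgroup
contains each $3$-cycle $(i,i+1,i+2)$, since $\sigma\in S$. It therefore
contains $A$ and equals $J$.
\end{proof}

\begin{lemma}\label{cheap matrices}
The following elements of $\SL(n,q)$ are cheap in these generators:
\begin{itemize}
\item[\rm(a)] matrices that differ from the identity in boundedly many entries;
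\item[\rm(b)] diagonal matrices with all but boundedly many diagonal entries
equal;
\item[\rm(c)] a suitable generating pair of the subgroup $\SL(k,q)$ acting on
the first, or the last, $k\ge2$ coordinates, if $k$ or $n-k$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a matrix is a product of boundedly many elementary matrices. Each of
these is conjugate into $L$ by an even permutation of bounded support.

(b) Let $c$ be whichever of $(2,\dots,n)$ and $(3,\dots,n)$ is even, and let
$l$ be its length. If $v=\diag(\lambda^{-1},1,\dots,1,\lambda)$, then
$vv^c\cdots v^{c^{l-1}}=(vc^{-1})^l$ is cheap, and its last $l$ diagonal
entries equal $\lambda$. Now use (a).

(c) For bounded $k$ use (a) and (L3). Otherwise $k\ge4$; number the $k$
coordinates $1,\dots,k$. Let $\gamma\in\SL(k,q)$ be the matrix of
$(1,\dots,k)$, with one sign changed if $k$ is even. It is cheap, by (a)
applied to $\gamma c^{-1}$. Let $g$ be the product of $I+E_{12}$ and
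$\diag(1,1,\zeta^{-1},\zeta,1,\dots,1)$, where $\zeta$ generates $\F_q^*$. The
two factors commute and have coprime orders, so both lie in $\gen g$. By
\eqref{span}, $\gen{g,\gamma}$ then contains $I+\lambda E_{i,i+1}$ for all
$\lambda\in\F_q$ and all $i$ modulo $k$. These matrices generate $\SL(k,q)$.
\end{proof}

\section{General case}\label{general}

The last step is the gluing of \cite[Section~9]{GKKL2}, which now applies to
the unitary groups too.

\begin{proof}[Proof of Theorem~\ref{B}]
Alternating groups are covered by Theorem~\ref{C}. Let $G$ be as in
Section~\ref{prelim}, with $G/Z(G)$ simple. If $G$ has rank at most $2$ or is a
special linear group, then we have presented it using at most $7$ generators
and $69$ relations. One more relation kills the center. It is cheap by (L1) and
Theorem~\ref{rank 1}, or by Lemma~\ref{cheap matrices}(b).

In every other case, delete one edge $\{j,j'\}$ from the Coxeter diagram: the
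multiple edge if there is one, and otherwise an edge joining the branch node to
an end node. This leaves components $I\ni j$ and $I'\ni j'$, which we name so
that $G_I$ is a special linear group of degree at least $3$ over $\F_q$ or
$\F_{q^2}$. The node $j$ is one of the first three nodes of the path $I$. The
group $G_{I'}$ has rank $1$, except in types $F_4$ and ${}^2E_6$, where both
$G_I$ and $G_{I'}$ are special linear of degree $3$.

\head{Generators:} those of $G_I$ and $G_{I'}$ in Theorems~\ref{SLn}
and~\ref{rank 1}. There are at most $5+4$.

\head{Relations:}
\begin{enumerate}
\item Those of $G_I$ and $G_{I'}$.
\item (R1)--(R3) for $L_j$ and $L_{j'}$.
\item $[G_K,G_{I'}]=1$ for each component $K$ of $I\setminus\{j\}$, and
$[L_j,G_{I'\setminus\{j'\}}]=1$ if $|I'|=2$. Each of these is imposed on
generating pairs, at a cost of four relations.
\end{enumerate}
These are cheap by Theorem~\ref{rank 1} and Lemma~\ref{cheap matrices}(a),(c).
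In the presented group $J$, any two of the $L_i$ lie together in $G_I$ or in
$G_{I'}$, or are $L_j$ and $L_{j'}$, or commute by (3). In each case they
generate a faithful subgroup, using Proposition~\ref{edge} for $L_j$ and
$L_{j'}$. By the Curtis--Tits theorem, $J\cong G$.

By (L1), an element of $Z(G)$ has the form $zz'$ with $z\in H\cap G_I$ and
$z'\in H\cap G_{I'}$. Every element of $G_{I'}$ is cheap. The diagonal matrix
$z$ centralizes $L_i$ for all $i\in I\setminus\{j\}$, since $z'$ does. Hence
all of its diagonal entries after the $j$th are equal, and it is cheap by
Lemma~\ref{cheap matrices}(b). So one or two cheap relations kill $Z(G)$. The
numbers of relations are at most as follows.
\[
\begin{array}{l|ccccc|c}
\text{type}&G_I&G_{I'}&(2)&(3)&Z(G)&\text{total}\\ \hline
B_n,\ C_n,\ {}^2D_{n+1},\ {}^2A_{2n-1}&33&10&15&4&1&63\\
{}^2A_{2n},\ q>2&32&26&15&4&1&78\\
{}^2A_{2n},\ q=2&33&14&15&4&1&67\\
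D_n,\ E_n&33&10&13&8&2&66\\
F_4,\ {}^2E_6&20&20&15&8&1&64
\end{array}
\]

Finally, $B_2(2)'\cong A_6$ and $G_2(2)'\cong\SU(3,3)$ have already been
covered. If the Tits group ${}^2F_4(2)'$ is counted among the groups of Lie
type, use its known presentation with $2$ generators and $6$ relations
\cite{Atlas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion follows from Theorem~\ref{B}, (L3) and
Lemma~\ref{Tietze}. The second was proved in Section~\ref{alt}.
\end{proof}

\section{Concluding remarks}

\noindent{\bf 1.}
We have preferred uniform arguments to small constants. Only the
odd-dimensional unitary groups use more than $70$ relations in the proof of
Theorem~\ref{B}. The case-by-case presentations in \cite{GKKL2,GKKL3} are often
smaller: for example, they use $25$ relations for $\SL(n,q)$.

\smallskip\noindent{\bf 2.}
By Lemma~\ref{Tietze}, the bound $80$ in Theorem~\ref{A} holds for \emph{every}
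generating pair, and $9$ relations suffice for every generating pair of $A_n$
or $S_n$. As in \cite{GKKL2}, this change of generators gives no control of
bit-length.

\smallskip\noindent{\bf 3.}
We prove nothing about the groups ${}^2G_2(q)$. They never occur as a subgroup
$L_i$ in larger rank, so their omission does not affect the other families.

\end{document}
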